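\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\title{Many Anosov flows on a graph manifold as lifts of one flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clay and Pinsky that a graph manifold can carry arbitrarily many Anosov flows up to orbit equivalence. We take one Handel--Thurston flow, conjugate it by the powers of a twist along the fibers, and lift the conjugates to one cyclic cover. The lifts are automatically Anosov flows on the same manifold. They are told apart by a count of closed orbits, which comes out as a greatest common divisor.
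\end{abstract}

\maketitle

\section{Introduction}

The topology of a closed three-manifold places strong restrictions on the Anosov flows that it can carry. On a solvable manifold such flows are suspensions \cite{Plante}, and on a Seifert fibered manifold they are geodesic flows up to finite covers \cite{Ghys,Barbot96}. Handel and Thurston \cite{HT} went beyond these models by cutting a geodesic flow along a torus and regluing it with a shear, which yields Anosov flows on graph manifolds.

It is natural to ask how many orbit equivalence classes can occur on one manifold. Barbot \cite{Barbot98} found graph manifolds with two. B\'eguin, Bonatti and Yu \cite{BBY} showed that there is no universal bound, and Bowden and Mann \cite{BM} showed the same for hyperbolic manifolds.

The case of graph manifolds is due to Clay and Pinsky \cite{CP}. They glue covers of varying degrees of the geodesic flow on the trefoil exterior. This requires them to match the boundary slopes so that the manifold does not change, to check hyperbolicity after each gluing, and to move Birkhoff tori along the flow in order to compare the results. Two further constructions have appeared since. Pinsky and Salmoiraghi \cite{PS} prove a gluing theorem for bicontact structures, and Pochinka and Shmukler \cite{PoSh} apply the gluing theorem of \cite{BBY} to suspensions of Morse--Smale diffeomorphisms. In all three papers each flow comes from a gluing of its own.

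Here we show that one classical flow suffices. Let $\phi$ be an Anosov flow on $N$, let $\tau$ be a diffeomorphism of $N$, and let $M\to N$ be a finite cover. The conjugates $\tau^k\phi\,\tau^{-k}$ lift to Anosov flows $\psi_k$ on $M$, so neither hyperbolicity nor the identity of the manifold is in question. If $\tau$ does not lift to $M$, these flows need not be equivalent. We take for $\phi$ a Handel--Thurston flow in genus two, for $\tau$ a twist along the fibers of one piece, and for $M$ a cyclic cover of degree $r$. The least number of closed orbits of $\psi_k$ that are homotopic into a non-separating incompressible torus is then $2\gcd(k,r)$. This gives the theorem of Clay and Pinsky:

\begin{theorem}\label{thm:Main}
Given $n\geq1$, one can find a closed graph manifold carrying $n$ Anosov flows that lie in distinct orbit equivalence classes. The manifold may be chosen not to be Seifert fibered, and to consist of two Seifert pieces meeting along one torus.
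\end{theorem}

Our manifolds differ from those of \cite{CP}: each piece is the product of a one-holed torus and a circle, rather than a trefoil exterior. The proof uses the Handel--Thurston flow, whose hyperbolicity we verify for completeness, and the standard description of tori in a graph manifold.

Several of the ideas have earlier sources. Handel and Thurston already considered covers in the fiber direction, and closed orbits lying in a torus are also what separates the flows in \cite{CP}. Bowden and Mann \cite{BM} use different lifts of a geodesic flow to a fiberwise cover, followed by Dehn surgery. Barbot and Fenley \cite{BF} study such lifts and the twists along the fibers, and prove that over a closed hyperbolic surface the lifts fall into at most two classes. That genus one is exceptional, with a greatest common divisor as invariant, is known for $r$-spin structures on orbifolds \cite{GG} and for framings of surfaces \cite{Kawazumi}. Our observation is that the Handel--Thurston shear confines all incompressible tori to pieces of genus one, so that this invariant survives as an invariant of the flow.

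\section{Background}

\subsection{The geodesic flow}

A smooth flow on a closed three-manifold, generated by a nonsingular vector field $X$, is \emph{Anosov} if the tangent bundle has a continuous invariant splitting $\R X\oplus E^s\oplus E^u$ in which $E^s$ is exponentially contracted and $E^u$ is exponentially expanded. Smooth conjugates and finite lifts of Anosov flows are Anosov. An \emph{orbit equivalence} is a homeomorphism taking orbits to orbits. We do not require it to preserve their direction.

Fix a closed oriented hyperbolic surface $S$ of genus two, and a simple closed geodesic $c$ of length $\ell$ that cuts $S$ into one-holed tori $S_1$ and $S_2$. Orient $c$ so that $S_1$ lies to its left, and put $P_i=T^1S_i$.

For an oriented simple closed geodesic $g$, let $T_g$ be the torus of all unit vectors based on $g$. It contains two closed orbits of the geodesic flow, $g^+$ and $g^-$, which run along $g$ forwards and backwards. On $T_c=\partial P_1=\partial P_2$ we use coordinates $(s,\theta)\in\R/\ell\Z\times\R/2\pi\Z$ for the vector at counterclockwise angle $\theta$ from $c'(s)$. The orbit $c^+$ and the counterclockwise fiber $h$ form a basis of $H_1(T_c)$.

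\subsection{The one-holed torus}

Identify $S_i$, preserving orientation, with the flat torus $\R^2/\Z^2$ minus an open round disk. Every vector of $P_i$ then has a Euclidean direction $z\in S^1\subset\mathbb{C}$, and this identifies $P_i$ with $S_i\times S^1$. Let $w_i:H_1(P_i)\to\Z$ be the \emph{winding number}, that is, the degree of $z$ along a loop.

\begin{lemma}\label{lem:winding}
We have $w_1(h)=w_2(h)=1$, $w_1(c^+)=-1$ and $w_2(c^+)=1$. If $g\subset S_i$ is a non-separating simple closed geodesic, then $w_i(g^\pm)=0$.
\end{lemma}

\begin{proof}
The value on $h$ is clear. The curve $c$ runs clockwise around the disk removed for $S_1$, and counterclockwise around the disk removed for $S_2$. Finally, $g$ is smoothly isotopic in $\R^2/\Z^2$ to a straight closed curve. The winding number of the tangent vector is unchanged by the isotopy, and is zero for a straight curve.
\end{proof}

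\subsection{The Handel--Thurston flow}

Fix an integer $q\geq1$. Choose a smooth non-increasing function $f:[0,2\pi]\to\R$ equal to $0$ on $[0,\pi/4]$ and to $-q\ell$ on $[3\pi/4,2\pi]$. Let $N$ be obtained by gluing $P_2$ to $P_1$ by
\[
F:\partial P_2\to\partial P_1,\qquad F(s,\theta)=(s+f(\theta),\theta).
\]
In homology,
\begin{equation}\label{eq:F}
F_*c^+=c^+,\qquad F_*h=h-qc^+.
\end{equation}
The map $F$ is the identity outside the annulus $A=\{\pi/4\leq\theta\leq3\pi/4\}$, along which the geodesic flow passes transversely from $P_2$ to $P_1$. We give $N$ flow-box charts along $A$, and the charts of $T^1S$ elsewhere. The geodesic flows of the two pieces then combine to a smooth flow $\phi$ on $N$.

\begin{proposition}[Handel--Thurston \cite{HT}]\label{pro:HT}
The flow $\phi$ is Anosov.
\end{proposition}

\begin{proof}
We recall the cone argument; see also \cite{FH}. Let $X$ generate $\phi$. It is enough to split $TN/\R X$ into two invariant line bundles, one exponentially expanded and one exponentially contracted \cite[Proposition 5.1]{Woj}.

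Over each piece, $TN/\R X$ has the Jacobi coordinates $(J,K)$. At a unit vector $v$, the number $J$ is the displacement of the base point to the left of $v$, and $K$ is the rotation of $v$ relative to parallel transport. Along the flow, $\dot J=K$ and $\dot K=J$. On $A$ we have $\partial_s=(-\sin\theta,0)$ and $\partial_\theta=(0,1)$, so crossing $A$ sends $(J,K)$ to $(J+bK,K)$, where $b=-f'(\theta)\sin\theta\geq0$. Thus for $t>0$ the derivative of $\phi^t$ is a product of matrices
\[
R_{t_j}=\begin{pmatrix}\cosh t_j&\sinh t_j\\ \sinh t_j&\cosh t_j\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&b_j\\0&1\end{pmatrix},
\]
with $t_j,b_j\geq0$ and $\sum t_j=t$. It has determinant one, and its entries are at least those of $R_t$. So it maps the cone $JK\geq0$ into itself, and there it multiplies the norm $|J|+|K|$ by at least $e^t$. Its inverse does the same on the cone $JK\leq0$.

The images of the first cone from the increasingly distant past are nested, and their angles tend to zero because the determinant is one. They therefore close down on an invariant expanded line field. The second cone likewise gives a contracted one. As usual, the uniform estimates force these line fields to be transverse and continuous.
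\end{proof}

The shear does not create new closed orbits homotopic into the tori $T_g$.

\begin{lemma}\label{lem:orbits}
Let $g\subset S_i$ be a non-separating simple closed geodesic. If a closed orbit $\gamma$ of $\phi$, traversed one or more times, is freely homotopic in $N$ to a loop in $T_g$, then $\gamma$ is $g^+$ or $g^-$.
\end{lemma}

\begin{proof}
In the universal cover of $N$, call the lifts of $P_1$ and $P_2$ \emph{blocks}, and the lifts of $T_c$ \emph{walls}. They are the vertices and edges of a tree. Each block fibers over a convex region of $\HH^2$, its walls lie over the boundary geodesics, and its orbits project to geodesics. Distinct geodesics meet at most once. Hence an orbit cannot leave a block through the wall by which it entered, so it never backtracks in the tree.

Lifting the homotopy, we obtain a lift $\tilde\gamma$ of $\gamma$ and a deck transformation $\alpha$ that shifts $\tilde\gamma$ along itself by a nonzero time and preserves a lift of $T_g$. Let $B$ be the block containing this lift of $T_g$. If $\tilde\gamma$ crossed a wall, it would trace a line in the tree along which $\alpha$ translates. This is impossible, since $\alpha$ fixes the vertex $B$. So $\tilde\gamma$ lies in a block. Let $B'$ be the block nearest to $B$ that contains it.

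Then $\alpha$ preserves $B'$, and acts on its base as a nontrivial translation along the projection of $\tilde\gamma$. Such a translation preserves no geodesic other than its axis. If $B'\neq B$, then $\alpha$ preserves the wall of $B'$ facing $B$. That wall must then contain $\tilde\gamma$, and so must a block nearer to $B$, a contradiction. Thus $B'=B$. As $\alpha$ preserves a lift of $g$ in the base of $B$, this lift is the axis, and $\gamma=g^\pm$.
\end{proof}

\section{Lifting}

Fix an integer $r\geq3$ and take $q=r-2$. By \eqref{eq:F} and Lemma \ref{lem:winding},
\[
w_1(F_*c^+)=-1=-w_2(c^+),\qquad w_1(F_*h)=1+q\equiv-w_2(h)\pmod r.
\]
So, by the Mayer--Vietoris sequence, there is a surjective homomorphism
\[
\delta:H_1(N)\to\Z/r\Z
\]
that restricts to $w_1$ on $P_1$ and to $-w_2$ on $P_2$, modulo $r$. Let $p:M\to N$ be the associated cyclic cover of degree $r$.

\begin{lemma}\label{lem:tori}
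The manifold $M$ is a graph manifold with two pieces, and is not Seifert fibered. Up to isotopy, its non-separating incompressible tori are exactly the tori $p^{-1}(T_g)$, where $g$ is a non-separating simple closed geodesic in $S_1$ or $S_2$.
\end{lemma}

\begin{proof}
Over $P_i=S_i\times S^1$ the cover is $(x,z)\mapsto(x,z^r)$. Thus $M$ is the union of $S_1\times S^1$ and $S_2\times S^1$ along one torus. The two fibers on that torus project to $rh$ and $r(h-qc^+)$ in $H_1(\partial P_1)$, which are linearly independent.

We now use a standard fact \cite{Wald}, \cite[Section 1.2]{Hatcher}. If two products of a one-holed torus and a circle are glued so that the fibers have different slopes, then the result is not Seifert fibered, and its incompressible tori are, up to isotopy, the tori $g\times S^1$ with $g$ a homotopically nontrivial simple closed curve in one of the two bases. Such a torus is non-separating exactly when $g$ is, and $g$ may be taken to be geodesic.
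\end{proof}

Next we define the twist. Homotope the first coordinate $\R^2/\Z^2\to\R/\Z\cong S^1$ to be constant near the removed disk. This gives a smooth map $u:S_1\to S^1$ equal to $1$ near $\partial S_1$. Define a diffeomorphism $\tau$ of $N$ by
\[
\tau(x,z)=(x,u(x)z)\ \text{ on }P_1,\qquad \tau=\mathrm{id}\ \text{ on }P_2.
\]
It preserves every fiber, and hence every $T_g$ with $g\subset S_i$.

For an oriented non-separating simple closed geodesic $g$, let $m(g)$ be the degree of $u$ along $g$ if $g\subset S_1$, and let $m(g)=0$ if $g\subset S_2$. The geodesic $a\subset S_1$ isotopic to a horizontal circle has $m(a)=1$. By Lemma \ref{lem:winding} we have $\delta(g^\pm)=0$, and therefore
\begin{equation}\label{eq:monodromy}
\delta\big(\tau^k(g^\pm)\big)=\pm k\,m(g)\qquad\text{for all }k\in\Z.
\end{equation}

Let $\psi_k$ be the lift to $M$ of the flow $\tau^k\circ\phi^t\circ\tau^{-k}$. By Proposition \ref{pro:HT}, each $\psi_k$ is an Anosov flow on $M$.

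\section{Counting orbits}

Theorem \ref{thm:Main} follows from Lemma \ref{lem:tori} and the next statement, on taking $r=3^n$ and $k=3,3^2,\dots,3^n$.

\begin{theorem}\label{thm:Count}
If $\psi_j$ and $\psi_k$ are orbit equivalent, then $\gcd(j,r)=\gcd(k,r)$.
\end{theorem}

\begin{proof}
For a flow $\psi$ on $M$ and a torus $T\subset M$, let $\nu(\psi,T)$ be the number of closed orbits of $\psi$ that are freely homotopic to a loop in $T$. It depends only on the isotopy class of $T$. Let $\nu(\psi)$ be the minimum of $\nu(\psi,T)$ over all non-separating incompressible tori $T$. A homeomorphism of $M$ permutes the isotopy classes of these tori, so $\nu(\psi)$ is an invariant of orbit equivalence.

\begin{claim}
For each non-separating simple closed geodesic $g$ in $S_1$ or $S_2$,
\[
\nu\big(\psi_k,p^{-1}(T_g)\big)=2\gcd\big(k\,m(g),r\big).
\]
\end{claim}

Suppose that a closed orbit of $\psi_k$ is homotopic into $p^{-1}(T_g)$. Its image under $\tau^{-k}\circ p$ is a multiple of a closed orbit of $\phi$, and is homotopic into $T_g$. By Lemma \ref{lem:orbits}, the orbit we started with is a component of $p^{-1}(\tau^k(g^+))$ or of $p^{-1}(\tau^k(g^-))$. Conversely, all these components are closed orbits of $\psi_k$ lying in $p^{-1}(T_g)$. The preimage of a simple closed curve $\gamma\subset N$ has $\gcd(\delta(\gamma),r)$ components, so the claim follows from \eqref{eq:monodromy}.

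The number in the claim is at least $2\gcd(k,r)$, with equality for $g=a$. By Lemma \ref{lem:tori} there are no other tori to consider. Hence
\[
\nu(\psi_k)=2\gcd(k,r),
\]
which proves the theorem.
\end{proof}

\begin{remark}
The map $F$ preserves the flux form $\sin\theta\,ds\wedge d\theta$ of the Liouville volume. So $\phi$ and all the $\psi_k$ preserve a volume, and they are therefore transitive.
\end{remark}

\begin{remark}
The flows $\psi_k$ become smoothly conjugate in a single finite cover of $M$. Indeed, the kernel of $\pi_1(N)\to H_1(N;\Z/r\Z)$ is characteristic and is contained in $\pi_1(M)$. So $\tau$ lifts to the corresponding cover, where its powers conjugate the lifted flows to one another. Barthelm\'e and Paulet \cite[Section 1]{BP} ask whether flows that become orbit equivalent in a finite cover must belong to finitely many classes, and note that they know no example with more than one. Our examples leave that question open, but they show that the number of classes has no bound independent of the manifold.
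\end{remark}

\end{document}
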